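# Short Proofs of (Un)Decidability for Two-Clock Weighted Timed Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Value Problem asks whether the value of a weighted timed game is at most a given threshold. Guilmant, Ouaknine and Vialard proved it undecidable for two clocks, even with non-negative weights and under a time bound. We give a short proof of this theorem. It uses one encoding and one three-location punishment module. In the resulting game, one clock is never reset and no run lasts more than two time units. We also give a short proof of the companion theorem of Guilmant, Ouaknine, Vialard and Wuttke, that the problem is decidable for almost divergent two-clock games.

## 1 Introduction

A weighted timed game (WTG) is played on a timed automaton [1] whose locations and transitions carry integer weights. Player Min wants to reach a goal cheaply, and Player Max opposes her. The *Value Problem* asks whether the infimum of the weights that Min can guarantee is at most a threshold $c$. The *Existence Problem* asks whether a single strategy guarantees weight at most $c$.

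Decidability depends on the number of clocks. With one clock, the Value Problem is decidable, by Bouyer, Larsen, Markey and Rasmussen [6] for non-negative weights and by Monmege, Parreaux and Reynier [14] in general. With three clocks it is undecidable, by Bouyer, Jaziri and Markey [4]. With two clocks, the Existence Problem was known to be undecidable when negative weights are allowed [2, 7]. Guilmant, Ouaknine and Vialard [11] then settled the Value Problem.

**Theorem 1** ([11, 12])**.** *For time-bounded WTGs with non-negative weights and two (or more) clocks, the Value Problem is undecidable.*

One can also restrict the weights of cycles. The value is computable for divergent games [3, 8]. It is approximable for almost divergent games [4, 9], as it is for time-bounded games [16]. Vialard [15] proved the following theorem for non-negative weights, and Wuttke extended it to all weights in the joint article [12].

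**Theorem 2** ([12, 15])**.** *For almost divergent WTGs with two clocks, the Value Problem is decidable.*

### Contributions

Our main contribution is a simpler proof of Theorem 1, contained entirely in Section 3.

The reduction of [11, 12] stores an integer $m$ as the clock value $1-1/m$. For zero tests it switches to the value $1/m$ and exchanges the clocks. It needs four control modules and an exit module, with separate strategies and error estimates for the simulation and for the tests.

We use $1/m$ throughout, and make $m$ decrease by consuming *fuel*. The key point is that **Max decides how much fuel there is**. This has three consequences.

- Machine steps and test steps become the same operation, checked by the same module.
- Min attains the threshold, rather than approaching it, by maintaining one inequality.
- Max's first move bounds every integer in the play. Small errors then vanish by integrality, and need not be tracked along the simulation.

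Several ingredients come from [11]: the third prime that counts steps, punishment by a linear cost, tests by repeated multiplication with their backward error estimate, and the weight $0$ that discourages Max from waiting. Storing two counters in one clock is older [2, 5, 7].

Sections 4 and 5 are independent of Section 3 and prove Theorem 2. They follow the plan of [12], but need no transformation of the game. Kernels, their closure properties, the treatment of the value $-\infty$ and the idea of unfolding come from [4, 9]. The circular clock difference comes from [15], as does the observation that a player who hands over control without a reset should do so as late as possible. The path independence of kernel weights comes from [12]. We do not reprove the 3-ExpTime bound that [12] derives after Theorem 2.

## 2 Definitions

A **weighted timed game** has finite sets of clocks, locations and transitions. Each location belongs to Min or to Max. Some locations of Min are **goals**, and no transition leaves them. A transition has a source, a target, a set of clocks to reset, and a **guard**, which is a conjunction of comparisons of a clock with a natural number. A function $w$ assigns integer weights to locations and transitions.

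A **configuration** is a location $\ell$ together with a valuation of the clocks in $\mathbb R_{\ge0}$. In a **move**, the owner of $\ell$ lets all clocks advance by a delay $d\ge0$, takes a transition $t$ whose guard then holds, and sets the clocks reset by $t$ to zero. The move has weight $d\,w(\ell)+w(t)$. The game starts in a given location with all clocks at zero. We assume that a move exists in every reachable configuration outside the goals.

A **run** is a sequence of consecutive moves, and a **play** is a maximal run. The weight of a finite run is the sum of the weights of its moves. Infinite plays have weight $+\infty$. A **strategy** selects a player's next move from the run so far. A strategy of Min **guarantees** $\lambda$ if all plays consistent with it have weight at most $\lambda$. The **value** is the infimum of the numbers that Min can guarantee.

A game is **time-bounded** if the durations of its runs from the initial configuration are bounded.

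## 3 Undecidability

We reduce from the Halting Problem for deterministic two-counter machines. It is convenient to name the counters $2$ and $3$. A machine $\mathcal M$ has finitely many states, among them an initial state $q_0$ and a halting state. Each non-halting state $q$ has one instruction, concerning a counter $p\in\{2,3\}$, of one of two kinds:

- increment $p$ and go to $q'$;
- if $p$ is zero go to $q'$, and otherwise decrement $p$ and go to $q''$.

It is undecidable whether $\mathcal M$ halts when started with both counters at zero [13, Chapter 14].

### 3.1 Overview of the reduction

Counter values $c,d$ and an amount of fuel $f$ are represented by the integer
$$m=2^c\,3^d\,5^f,$$
which is stored in a clock as $x=1/m$. Each machine step uses one unit of fuel. Thus $m$ decreases, and Min can update $x$ by waiting. Her aim is to use up all the fuel.

A **test** is a non-empty set $S\subseteq\{2,3,5\}$. It stands for the claim that $m$ lies in $\langle S\rangle$, the set of positive integers whose prime factors all belong to $S$. A **vertex** is a state of $\mathcal M$, a test, or the symbol $\mathsf{start}$.

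The vertices are connected by the following **rules**. Every rule except the start rule is meant to replace $m$ by $mv/u$.

| Rule | Source | $u$ | $v$ | Targets |
|---|---|---|---|---|
| start | $\mathsf{start}$ | $5$ | $1$ | $q_0$ and $\{5\}$ |
| increment $p$ | $q$ | $5$ | $p$ | $q'$ and $\{2,3,5\}$ |
| decrement $p$ | $q$ | $5p$ | $1$ | $q''$ and $\{2,3,5\}$ |
| zero $p$ | $q$ | $5$ | $1$ | $q'$ and $\{2,3,5\}\setminus\{p\}$ |
| stop | every state | $1$ | $1$ | $\{2,3\}$ |
| divide by $p\in S$ | every test $S$ | $p$ | $1$ | $S$ |

An instruction of the first kind gives an increment rule. One of the second kind gives a decrement rule and a zero rule. Every rule satisfies $1\le v\le u\le15$ and has exactly one test among its targets.

The game $\mathcal G_{\mathcal M}$ has clocks $x$ and $y$, and all its transitions have weight $0$. Apart from the goal and the modules of Section 3.2, its locations are:

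- the initial location $\mathsf{init}$, owned by Max, of weight $15$;
- the vertices, owned by Min, of weight $15$;
- the rules, owned by Max, of weight $0$.

The transitions leaving these locations are as follows.

| From | To | Guard | Reset |
|---|---|---|---|
| $\mathsf{init}$ | $\mathsf{start}$ | $0<x\le1$ | $y$ |
| the source of a rule $\rho$ | $\rho$ | $x\le1$ | none |
| a rule $\rho$ | each target of $\rho$ | $x\le1$ | $y$ |
| a rule $\rho$ | $\mathsf{Check}(\rho,\sigma)$ | $x\le1$ | none |
| a test | the goal | $x=2$ and $y=1$ | none |

Here $\sigma$ ranges over $\{+1,-1\}$, except that the start rule has only $\sigma=+1$.

The clock $x$ is never reset, so we call its value the *time*. Every vertex is entered with $y=0$. Hence Min can go from a test to the goal if and only if she entered the test at time $1$.

The intended play runs as follows. Max waits some small $\varepsilon>0$, and Min rounds $\varepsilon$ up to a number $5^{-f}$. She then simulates $f$ steps of $\mathcal M$ and stops. After each rule, Max may continue, check her delay, or send her to the rule's test.

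**Proposition 3.**

1. *If $\mathcal M$ does not halt, then Min can guarantee $30$ in $\mathcal G_{\mathcal M}$.*
2. *If $\mathcal M$ halts after fewer than $N$ steps, then the value of $\mathcal G_{\mathcal M}$ is at least $30+25^{-N}/3600$.*

### 3.2 Controlling a multiplication

For a rule $\rho$ with parameters $u,v$, the module $\mathsf{Check}(\rho,\sigma)$ is a chain of three locations of Min, with no resets. The boxes show their weights:

$$\boxed{15-\sigma v}\ \xrightarrow{\ x=1\ }\ \boxed{15-\sigma(u-v)}\ \xrightarrow{\ y=1\ }\ \boxed{15+\sigma v}\ \xrightarrow{\ x=2\ }\ \text{goal}.$$

All three weights are non-negative. Write $\tau$ for the total time that Max has spent in rule locations.

**Lemma 4.** *A play that reaches the goal directly from a test has weight $30-15\tau$. A play that ends through $\mathsf{Check}(\rho,\sigma)$ has weight*
$$30-15\tau+\sigma(vb-ua),$$
*where $a$ is the time at which it last entered a vertex and $b$ is the time at which it entered the module.*

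*Proof.* Both plays last two time units. Outside the modules, the rate is $15$ except during time $\tau$, when it is $0$. This proves the first claim.

In the second case, $y$ was last reset at time $a$. So the three delays in the module are $1-b$, $a$ and $1-a$. Compared with rate $15$, they add
$$\sigma\bigl(-v(1-b)-(u-v)a+v(1-a)\bigr)=\sigma(vb-ua).\qquad\square$$

Since $0\le a\le b\le1$, a module can always be traversed. Vertices and rules are entered with $x\le1$, and can be left without delay. So no deadlock is reachable, and every run lasts at most two time units.

### 3.3 Controlling prime factors

Fix $\varepsilon\in(0,1]$, $\delta>0$, and a strategy of Min that guarantees $30+\delta$. Call a run **prompt** if it is consistent with this strategy, Max waits $\varepsilon$ in $\mathsf{init}$, and he never waits again. Prompt plays are finite and have $\tau=0$.

**Lemma 5.**

1. *If a prompt run enters a vertex at time $a$ and leaves it for a rule at time $b$, then $|vb-ua|\le\delta$. For the start rule, the conclusion is only $b\le5\varepsilon+\delta$.*
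2. *If a prompt run enters a test $S$ at time $a$, then $|a-1/m|\le\delta$ for some $m\in\langle S\rangle$.*

*Proof.* (1) Max can extend the run by entering any of the rule's modules at once. Apply Lemma 4.

(2) Extend the run by letting Max always return to $S$ at once. The resulting play is finite, so its last visit to $S$ begins at time $1$. The claim holds for that visit, with $m=1$.

We go backwards through the earlier visits. Let two consecutive visits begin at times $a$ and $b$, with a division by $p\in S$ between them. Suppose that $|b-1/m|\le\delta$ with $m\in\langle S\rangle$. By (1),
$$\Bigl|a-\frac1{pm}\Bigr|\le\frac{|pa-b|+|b-1/m|}{p}\le\frac{2\delta}{p}\le\delta.\qquad\square$$

### 3.4 Combining the controls

*Proof of Proposition 3.*

**(1) Suppose that $\mathcal M$ does not halt.** Min keeps a positive integer $m$ in memory. On entering a state or a test, she will have
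$$0\le x-1/m\le\tau.\tag{$*$}$$
At a state $q$, she will also have $m=2^c3^d5^f$, where $(q,c,d)$ occurs in the computation of $\mathcal M$. At a test $S$, she will have $m\in\langle S\rangle$.

*The start.* Let $\varepsilon\in(0,1]$ be Max's first delay. Min picks $f\ge0$ with $\varepsilon\le5^{-f}<5\varepsilon$, sets $m=5^f$, and takes the start rule at time $1/m$. Max then waits some time $\tau$. If he enters the module, the weight is $30-15\tau+(5^{-f}+\tau-5\varepsilon)\le30$. Otherwise the invariants hold.

*Choice of rule.* At a state with $f>0$, Min takes the rule for the next step of $\mathcal M$, which exists because $\mathcal M$ does not halt. At a state with $f=0$, she takes the stop rule. At a test with $m>1$, she divides by a prime factor of $m$. In each case $m'=mv/u$ is a positive integer with $m'\le m$, and it has the required form for every target of the rule.

At a test with $m=1$, inequality $(*)$ and $x\le1$ give $x=1$. She goes to the goal, and the weight is $30-15\tau\le30$.

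*Choice of delay.* Having entered the vertex at time $a$, Min takes her rule at time $\max(a,1/m')\le1$. Suppose that Max then waits $t$ and leaves at time $b=\max(a,1/m')+t$. By $(*)$ and $1/m'\ge1/m$,
$$0\le b-1/m'\le(a-1/m)+t\le\tau+t.$$
So $(*)$ is preserved if he moves to a target. Moreover, $v/m'=u/m$ gives
$$vb-ua=v\,(b-1/m')-u\,(a-1/m).$$
This is a difference of two numbers in $[0,15(\tau+t)]$. By Lemma 4, the weight is therefore at most $30$ if he enters either module.

The stop rule is used at most once, and every other rule after the start decreases $m$. Hence every play reaches the goal, and Min guarantees $30$.

**(2) Suppose that the value is below $30+\delta$,** where $\varepsilon=5^{-N}/6$ and $\delta=\varepsilon^2/100=25^{-N}/3600$. We show that $\mathcal M$ performs at least $N$ steps.

Fix a strategy of Min that guarantees $30+\delta$. Consider the prompt run in which Max moves to a state whenever he can. It cannot go on forever, so it passes through rules $\rho_0,\dots,\rho_{k+1}$, where $\rho_0$ is the start rule and $\rho_{k+1}$ is a stop rule. Let $b_i\ge\varepsilon$ be the time at which it visits $\rho_i$, and let $S_i$ be the test of $\rho_i$.

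Max could have moved from $\rho_i$ to $S_i$. So Lemma 5(2) gives $m_i\in\langle S_i\rangle$ with $|b_i-1/m_i|\le\delta$. In particular, $m_i\le2/\varepsilon$.

Let $i\ge1$, and let $u,v$ be the parameters of $\rho_i$, so that $u+v\le16$. Lemma 5(1) gives $|vb_i-ub_{i-1}|\le\delta$. Therefore
$$|v\,m_{i-1}-u\,m_i|=m_{i-1}m_i\,\Bigl|\frac v{m_i}-\frac u{m_{i-1}}\Bigr|\le\frac4{\varepsilon^2}\,(1+u+v)\,\delta<1.$$
The left side is an integer, so $m_i=m_{i-1}v/u$ exactly.

Next, $m_0=5^f$ for some $f$, and $5^{-f}\le b_0+\delta\le5\varepsilon+2\delta\le5^{-N}$. Thus $f\ge N$. Each of $\rho_1,\dots,\rho_k$ lowers the exponent of $5$ by one, and $m_k=m_{k+1}\in\langle\{2,3\}\rangle$. Hence $k=f\ge N$.

Finally, the exponents of $2$ and $3$ start at zero and change as the rules prescribe. They never become negative, because each $m_i$ is an integer. The exponent of $p$ is zero whenever the rule "zero $p$" is used, because $m_i\in\langle S_i\rangle$. So $\rho_1,\dots,\rho_k$ are the first $k\ge N$ steps of $\mathcal M$. $\square$

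*Proof of Theorem 1.* The game $\mathcal G_{\mathcal M}$ is computable from $\mathcal M$. It has two clocks, non-negative weights and time bound $2$. By Proposition 3, its value is at most $30$ if and only if $\mathcal M$ does not halt. Further clocks can be left unused. $\square$

Proposition 3 also shows that the Existence Problem is undecidable for the same games.

## 4 Interlude: Regions of two clocks

Fix a game with clocks $x,y$, and let the integer $K\ge1$ bound the constants in its guards. Clock values above $K$ cannot be distinguished, so we identify them with one value $\top$.

A clock is **active** if its value is a non-integer below $K$. A **region** [1] specifies the values of the inactive clocks and the integer parts of the active ones. If both clocks are active, it also specifies how their fractional parts compare. Such a region is **thick**, and all other regions are **thin**. A **segment** is a maximal trajectory of time within a thick region.

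The **circular clock difference** is $\Delta=(x-y)\bmod1$, where $\top$ is read as $0$. In a thin region, $\Delta$ determines the valuation. In a thick region, it determines the segment. If time leads from a region $r$ directly into another region $r'$, then one of the following holds.

- **(T1)** $r$ is thin and $r'$ is thick. Each valuation of $r$ starts the segment of $r'$ with the same $\Delta$.
- **(T2)** $r$ is thick and $r'$ is thin. Each segment of $r$ ends at the valuation of $r'$ with the same $\Delta$.
- **(T3)** Both regions are thin, and one of them is a single point.
- **(T4)** Both regions are thin. One clock stays active, while the other passes from $K$ to $\top$.

A **node** of the region graph is a location together with a region. An **edge** leaving it consists of a transition and a *firing region*, which must be reachable by waiting and satisfy the guard. The target of the edge is obtained by applying the resets. We keep only the nodes reachable from the initial one, and use two standard facts.

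- **(R1)** An edge can be taken from every configuration of its source, with a delay of at most $K+1$. Every configuration of its target can be reached through it.
- **(R2)** The weights of the runs that follow a given path form an interval.

The second half of (R1) holds because each of (T1)–(T4) covers all of $r'$, and a reset maps a region onto a region. For (R2), regions are convex before large values are identified. So the initial valuations and delays of these runs form a convex set, on which the weight is affine.

A set is **semilinear** if it is a Boolean combination of rational linear inequalities. Sets of configurations are described node by node. Semilinear sets are effectively closed under projection, by Fourier–Motzkin elimination, so their first-order properties are decidable.

## 5 Almost divergent weighted timed games

The game is **almost divergent** [9] if, in each strongly connected component (SCC) of the region graph, the weights of runs that follow cycles lie all in $\{0\}\cup[1,\infty)$ or all in $(-\infty,-1]\cup\{0\}$. We assume this from now on.

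By (R2), the runs along a given cycle all have weight $0$, or all have weight at least $1$, or all have weight at most $-1$. We call the cycle **zero**, **positive** or **negative** accordingly. No SCC contains both a positive and a negative cycle.

### 5.1 Erasing the weights of the kernel

An edge is **green** if it lies on a zero cycle, and a move is green if its edge is. The green edges and their endpoints form the **kernel**, which is a disjoint union of strongly connected graphs.

**Lemma 6.**

1. *Every cycle of green edges is zero.*
2. *There is a function $\varphi$ on configurations, with semilinear graph, such that every green move $s\to s'$ has weight $\varphi(s)-\varphi(s')$.*
3. *At a kernel node with a thick region, the location has weight $0$ and $\varphi$ is constant on each segment.*

*Proof.* (1) If $\pi\pi'$ is a zero cycle, then so is $\pi'\pi$. Indeed, runs along $(\pi'\pi)^j=\pi'(\pi\pi')^{j-1}\pi$ with delays at most $K+1$ have weights bounded independently of $j$. Zero cycles at the same node are also closed under concatenation. So inserting one zero cycle into another gives a zero cycle.

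Given a green cycle $e_1\cdots e_k$, choose paths $\pi_i$ such that $e_i\pi_i$ is zero. By repeated insertion, $(e_1\cdots e_k)(\pi_k\cdots\pi_1)$ is zero. Its two factors are cycles of one SCC, so they cannot have opposite signs. Hence both are zero.

(2) Fix a base node in each component of the kernel. Let $\varphi(s)$ be the weight of any green run from $s$ to the base node, and put $\varphi=0$ outside the kernel. This is well defined: by (R1), some green run leads from the base node to $s$, and by (1), every green run back has the opposite weight. The identity for green moves follows. Computing $\varphi$ along one fixed path from each node shows that its graph is semilinear.

(3) Let the location be $\ell$, and let $s^-$ precede $s$ by $d>0$ on a segment. A non-empty run from $s$ can be started from $s^-$ instead, at extra weight $d\,w(\ell)$. Along a green cycle both runs have weight $0$, so $w(\ell)=0$. Applying (2) to their first moves gives $\varphi(s^-)=\varphi(s)$. $\square$

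Call an edge **negative** if it is not green and lies on a negative cycle. Every cycle through such an edge is negative. By Lemma 6(1), every negative cycle contains such an edge.

### 5.2 Infinite values

Let $n$ be the number of nodes. Let $\omega$ be an integer with $\omega\ge(K+1)|w(\ell)|+|w(t)|$ for all locations $\ell$ and transitions $t$.

**Lemma 7.** *One can compute sets of nodes $Z\subseteq P$ with the following properties. From $P$, Min can guarantee $n\omega$, and outside $P$ the value is $+\infty$. On $Z$ the value is $-\infty$, and outside $Z$ it is at least $-n\omega$.*

*Proof.* A **lever** is an edge with firing region $(\top,\top)$ that leaves a Max location of positive weight or a Min location of negative weight. Its owner can make its weight arbitrarily favourable. On other edges, Max's moves weigh at most $\omega$ and Min's moves weigh at least $-\omega$.

For a set $P$ of nodes, let $\Gamma(P)$ be the following game on the region graph. Min loses on leaving $P$ or reaching a goal. She wins on taking one of her levers into $P$. She wins an infinite play if and only if it has infinitely many negative edges. This is a finite Büchi game, so its winning regions are computable and each player has a positional strategy that wins on their whole region [10].

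Start with $P$ the set of goal nodes and $Z=\emptyset$. Apply the following steps until nothing changes.

- Add to $P$ a Min node with an edge into $P$.
- Add to $P$ a Max node whose edges all enter $P$ and whose levers all enter $Z$.
- Add to $Z$ a node of $P$ from which Min wins $\Gamma(P)$.

*Upper bounds.* By induction on the construction, Min can guarantee $k\omega$ from the $k$-th node of $P$, and any number from a node of $Z$. For the first two steps this is immediate. For the third, she follows her strategy in $\Gamma(P)$. Either she takes a lever, or some negative edge recurs forever and the total weight drops by at least $1$ between its occurrences. In both cases the total becomes as low as she wishes. She then switches to her strategy for $P$.

*Lower bounds.* Fix $C\ge0$ and start outside $Z$. Inside $P$, Max follows a positional strategy that wins $\Gamma(P)$ from $P\setminus Z$, with delays at most $K+1$. Outside $P$, Min has no edge into $P$, and Max stays outside if he can. If he cannot, he has a lever into $P\setminus Z$, and he uses it to raise the total weight to at least $C+n\omega$.

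Suppose that the play reaches a goal, and consider its longest suffix inside $P$. This suffix starts in $P\setminus Z$, so it contains no lever of Min. It also contains no negative cycle, since Min could repeat that cycle forever and win $\Gamma(P)$.

Cut the suffix at the last visit to its first node, remove the next edge, and repeat. This splits it into cycles and fewer than $n$ single moves, each of weight at least $-\omega$. So the suffix weighs at least $-n\omega$. Either it is the whole play, or the play weighs at least $C$. If the play starts outside $P$, only the second case is possible. Since $C$ is arbitrary, both lower bounds follow. $\square$

### 5.3 Unfolding the game

A **position** is a pair $(s,\lambda)$, where $s$ is a configuration and $\lambda\in\mathbb R$ is a *budget*. Each move subtracts its weight from the budget. Let $W$ be the set of positions $(s,\lambda)$ such that Min can guarantee $\lambda$ from $s$.

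For a set $X$ of positions, let $H(X)$ be the set of positions from which Min can force that a non-green move is eventually made, and that the first such move leads into $X$.

**Proposition 8.** *If $X$ is semilinear, then $H(X)$ is semilinear and computable from $X$.*

We prove this in Section 5.4, after deducing Theorem 2 from it.

*Proof of Theorem 2.* Put $D=n\omega+1$. Let $X_0$ consist of the positions at a goal with $\lambda\ge0$, those in $P$ with $\lambda\ge D$, and those in $Z$ with $\lambda\le-D$. By Lemma 7, we have $X_0\subseteq W$, and every position of $W\setminus X_0$ has $|\lambda|<D$.

Define $X_{j+1}=X_0\cup H(X_j)$. These sets are contained in $W$, and by Proposition 8 they are semilinear and computable. We claim that $W=X_J$ for $J=2DE+1$, where $E$ is the number of edges.

From $(s,\lambda)\in W$, let Min follow a strategy that guarantees $\lambda$. The play stays in $W$. Unless it starts at a goal, it ends with a non-green move into $X_0$.

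Suppose that one non-green edge leads outside $X_0$ on $k$ occasions. Between the first and the last of these, the run follows $k-1$ non-zero cycles of one SCC. So the budget changes by at least $k-1$, which forces $k\le2D$. Hence one of the first $J$ non-green moves leads into $X_0$. This proves the claim.

The value from the initial configuration $s_0$ is $\inf\{\lambda:(s_0,\lambda)\in X_J\}$, which is computable. $\square$

### 5.4 Iteration in two-clock kernels

*Proof of Proposition 8.* Let $A_0=\emptyset$. Call a move $k$-*good* if it is green and leads into $A_k$, or is not green and leads into $X$. Let $A_{k+1}$ consist of the Min positions with some $k$-good move and the Max positions with only $k$-good moves.

These sets are increasing, semilinear, computable and contained in $H(X)$. If $A_{k+1}=A_k$, then $A_k=H(X)$. Indeed, from outside $A_k$, Max can then ensure that green moves stay outside $A_k$ and that the first non-green move misses $X$. So it suffices to show that the sequence stabilises. Outside the kernel it does so after one step.

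**Removing the budget.** By Lemma 6(2), green moves preserve $\mu=\lambda-\varphi(s)$. Fix $\mu$, so that each position is determined by its configuration. We bound the stabilisation time independently of $\mu$.

For a kernel node $q$, let $U_q^k$ be the part of its region that lies in $A_k$ if Min owns $q$, and the part outside $A_k$ if Max does. Let $F_q$ be the part from which the owner has a favourable non-green move, meaning one into $X$ for Min and one outside $X$ for Max. Then
$$U_q^{k+1}=F_q\ \cup\bigcup_{\text{green }e:\,q\to q'}\{\nu:\text{some move from }\nu\text{ along }e\text{ leads into }V_e^k\}.\tag{$**$}$$
Here $V_e^k$ is $U_{q'}^k$ if $q$ and $q'$ have the same owner, and its complement otherwise.

For a subset $Y$ of a region, let ${\downarrow}Y$ be the set of valuations of that region from which $Y$ is reached by a delay $d\ge0$. In a thick region, let $Y^\exists$ be the union of the segments that meet $Y$, and let $Y^\forall$ be the union of those contained in $Y$. Lemma 6(3) gives ${\downarrow}F_q=F_q$ when $q$ is thick.

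**A finite family of sets.** A finite set $B\subseteq[0,1)$ containing $0$ cuts $[0,1)$ into *cells*: the points of $B$ and the remaining open intervals. For each cell $I$ we define:

- the **band** $\{\Delta\in I\}$, in any region;
- the **strips** $\{x\bmod1\in I\}$ and $\{-y\bmod1\in I\}$, in a thick region.

A union of bands is **banded**. Choose $B$ so that $F_q$ is banded for thin $q$, and $F_q^\exists$ and $F_q^\forall$ are banded for thick $q$. The corresponding sets of values of $\Delta$ are the sections at $\mu$ of finitely many fixed semilinear subsets of $\mathbb R^2$. Each defining inequality contributes at most one endpoint. So $|B|$ can be bounded independently of $\mu$.

In a thin region, call a set **simple** if it is banded. In a thick region, call it simple if it is a union of bands, sets $F_q$ with that region, and sets ${\downarrow}Y$ with $Y$ a strip. The number of simple sets is bounded independently of $\mu$.

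**Claim A.** *If $U$ is simple in a thick region, then ${\downarrow}U=U$, and $U^\exists$ and $U^\forall$ are banded.*

Each of the three kinds of generating set meets a segment in an initial part. So their union covers a segment only if one of them does, and it is enough to treat each kind separately. For bands and the sets $F_q$, the claim holds by construction.

For strips, consider the segment with $\Delta=\theta$. Along it, $x\bmod1$ increases and $-y\bmod1$ decreases through the same interval. This interval is $(\theta,1)$ or $(0,\theta)$, according to the region. Whether it meets a cell $I$, and whether a given end of it lies in $I$, depend only on the cell of $\theta$. This proves Claim A.

**Claim B.** *Every set $U_q^k$ is simple.*

The set $U_q^0$ is empty or the whole region. For the induction step, take a green edge $e:q\to q'$ with firing region $r$. Let $Y\subseteq r$ be the set of valuations at which firing $e$ leads into $V_e^k$. We first show that ${\downarrow}Y$ is simple.

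- *If $r$ is thin*, then so is the target, and $V_e^k$ is banded. Firing $e$ either preserves $\Delta$ or leads to a single point, so $Y$ is banded. Within $r$, either no time can pass or $\Delta$ varies monotonically. So ${\downarrow}Y$ is banded.
- *If $r$ is thick and $e$ resets a clock*, then the target is thin and $V_e^k$ is banded. So $Y$ is a union of strips, and ${\downarrow}Y$ is simple.
- *If $r$ is thick and $e$ resets no clock*, then $Y$ is $U=U_{q'}^k$ or $r\setminus U$. By Claim A, ${\downarrow}Y$ is $U$ or $r\setminus U^\forall$ respectively. Both are simple.

Now go backwards in time from $r$ to the region of $q$, one region at a time. At each step, the valuations that can reach a simple set of the next region form a banded set. This follows from Claim A in case (T1), and from the preservation of $\Delta$ in case (T2). In case (T3) the set is empty or the whole region. In case (T4), $\Delta$ varies monotonically. So every term of $(**)$ is simple, which proves Claim B.

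Each sequence $(U_q^k)_k$ is monotone and takes its values in a family of bounded size. By $(**)$, once none of them changes in a step, none changes again. So they stabilise after a number of steps bounded independently of $\mu$. Hence the sequence $(A_k)_k$ stabilises. $\square$
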